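\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\Ws}{\mathcal W^{\rm sub}}

\title{Flat triangles and subadditive weights in Mabuchi geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two potentials of full Monge--Amp\`ere mass determine a measure on $\R$, the distribution of the speed of the geodesic joining them. We prove that the three measures attached to a triangle are the distributions of $f$, $g$ and $f+g$, for two functions on a single measure space. This holds in every big class and for every prescribed singularity of positive mass. It follows that Darvas's distance $d_\psi$ satisfies the triangle inequality exactly when $\psi$ is subadditive, and is a complete metric exactly when $\psi(s-t)$ is a complete metric on $\R$. We also lower the constant comparing $d_\psi$ with its analytic counterpart from $2^{2n+5}$ to $8n+5$, which is of optimal order.
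\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\HH_\omega$ be the space of smooth functions $u$ with $\omega_u:=\omega+dd^cu>0$. Any $u_0,u_1\in\HH_\omega$ are joined by a weak geodesic $t\mapsto u_t$ \cite{Ch00}. Following Berndtsson \cite{Be09}, we record its speed by the measure $\mu_{u_0,u_1}:=(\dot u_0)_*\omega_{u_0}^n$ on $\R$. A weight $\psi:\R\to[0,\infty)$ then gives a candidate distance
\begin{equation}\label{eq:dpsi}
d_\psi(u_0,u_1):=\int_\R\psi\,d\mu_{u_0,u_1}.
\end{equation}

For $\psi(t)=|t|^p$, $p\ge1$, this is the $p$-th power of the $L^p$ Finsler distance \cite{Ch00,Da15}. Darvas \cite{Da24} considered even, unbounded weights vanishing at $0$ that are smooth, increasing and \emph{concave} on $(0,\infty)$. He proved that $d_\psi$ is then a metric on $\HH_\omega$, that its completion is the low energy class of Guedj--Zeriahi \cite{GZ07}, and that $d_\psi\le I_\psi\le2^{2n+5}d_\psi$, where
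$$I_\psi(u,v):=\int_X\psi(u-v)\,(\omega_u^n+\omega_v^n).$$
He asked about more singular settings, and whether the whole full mass class has a natural geometry.

The $L^p$ metrics have been extended to big classes and to prescribed singularities \cite{DDL18c,DNL20,Tr22,Xi23,Gu25}. For concave weights in that setting, Gupta \cite{Gu23} proved that $I_\psi$ satisfies a quasi-triangle inequality with constant $8\cdot3^{n+1}$ and defines a completely metrizable topology. To our knowledge the exact triangle inequality was not known there. In K\"ahler classes, Lempert \cite{Le22} studied the speed between arbitrary full mass potentials in the form of a decreasing function, a Lidskii type inequality was obtained in \cite{DLR20}, and convergence in the full mass class was examined in \cite{GT22}.

We determine all the weights for which $d_\psi$ is a metric, in the general setting. Let $\theta$ be a smooth closed real $(1,1)$-form with big cohomology class, let $\phi$ be a model potential with $V:=\int_X\theta_\phi^n>0$, and let $\E:=\E(X,\theta,\phi)$ be the relative full mass class (see Section 2.1). For $u,v\in\E$ we define $\mu_{u,v}$ through rooftop envelopes:
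\begin{equation}\label{eq:mu}
\mu_{u,v}([s,\infty)):=\theta_p^n(\{p=u\}),\qquad p=P(u,v-s).
\end{equation}
This is a measure of mass $V$, and on $\HH_\omega$ it is Berndtsson's measure (Section 3). We define $d_\psi$ on $\E$ by \eqref{eq:dpsi}, and $I_\psi$ as above with $\theta$ in place of $\omega$.

For torus invariant potentials on a toric manifold, $\mu_{u,v}$ is the distribution of the difference of the Legendre transforms of $u$ and $v$. So the speeds along the sides of a triangle simply add up, as noted in \cite{Da24}. Our main result says that the same is true without any symmetry, although the space of potentials is curved.

\begin{theorem}\label{thm:main}
For all $u,v,w\in\E$ there is a positive measure $\pi$ on $\R^2$ whose push-forwards under the maps $x$, $y$ and $y-x$ are $\mu_{u,v}$, $\mu_{u,w}$ and $\mu_{v,w}$ respectively. One can take
$$\pi([s,\infty)\times[t,\infty))=\theta_p^n(\{p=u\}),\qquad p=P(u,v-s,w-t).$$
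\end{theorem}

Thus every inequality between the distributions of $f$, $g$ and $f+g$ holds for triangles in $\E$. For instance, Minkowski's inequality gives the triangle inequality for all the $L^p$ distances at once. For the weights \eqref{eq:dpsi} we obtain a complete answer. Put $\E_\psi:=\{u\in\E: d_\psi(\phi,u)<\infty\}$.

\begin{theorem}\label{thm:metric}
Let $\psi:\R\to[0,\infty)$ be continuous.
\begin{itemize}
\item[(i)] $d_\psi$ satisfies the triangle inequality on $\E$ if and only if $\psi$ is subadditive.
\item[(ii)] $d_\psi$ is a metric on $\E_\psi$ if and only if $\psi(s-t)$ is a metric on $\R$.
\item[(iii)] In that case, $(\E_\psi,d_\psi)$ is complete if and only if this metric on $\R$ is complete.
\end{itemize}
\end{theorem}

Concavity, smoothness, monotonicity and unboundedness of $\psi$ are all unnecessary, even on $\HH_\omega$. For example, $\psi(t)=\sqrt{|t|}+|\sin t|$ gives a complete metric. The weight $\min(|t|,1)$ gives a complete metric on the whole of $\E$, which answers the question of \cite{Da24} recalled above.

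Let $\Ws$ be the set of continuous, even, subadditive weights that vanish only at $0$ and are nondecreasing on $[0,\infty)$. It contains the weights of \cite{Da24}.

\begin{theorem}\label{thm:compare}
For $\psi\in\Ws$ and $u,v\in\E$,
$$d_\psi(u,v)\le I_\psi(u,v)\le(8n+5)\,d_\psi(u,v).$$
In general $8n+5$ cannot be replaced by a number smaller than $n+1$. Moreover, $\E_\psi$ is the usual energy class $\{u\in\E:\int_X\psi(u-\phi)\theta_u^n<\infty\}$. When $\theta=\omega$ and $\phi=0$, it is the completion of $(\HH_\omega,d_\psi)$.
\end{theorem}

We do not determine the best constant between $n+1$ and $8n+5$. Finally, on every compact K\"ahler manifold Theorem \ref{thm:main} is the only closed condition that the three measures satisfy.

\begin{theorem}\label{thm:converse}
Let $V=\int_X\omega^n$. A triple of positive measures of mass $V$ on $\R$ is a weak limit of triples $(\mu_{u,v},\mu_{u,w},\mu_{v,w})$ with $u,v,w\in\HH_\omega$ if and only if it equals $(x_*\pi,\,y_*\pi,\,(y-x)_*\pi)$ for a positive measure $\pi$ on $\R^2$.
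\end{theorem}

The analogue of Theorem \ref{thm:main} is false for four potentials. It is also false for three positive Hermitian matrices, the usual finite dimensional model of $\HH_\omega$ (Section 7).

The proof of Theorem \ref{thm:main} uses no geodesics. We show that the Monge--Amp\`ere energy of $P(u+a_1,v+a_2,w+a_3)$ has a nonnegative third mixed derivative in $(a_1,a_2,a_3)$, and this derivative is $\pi$. To find its sign we replace the envelope by Berman's smooth approximation \cite{Bm19}. For the approximation, an integration by parts identity exhibits the third derivative as a sum of nonnegative terms.

\paragraph{Organization.} Section 2 contains background material and the third order computation. Section 3 treats the measures $\mu_{u,v}$. Theorem \ref{thm:main} is proved in Section 4, and Theorem \ref{thm:metric} in Sections 4 and 5. Theorems \ref{thm:compare} and \ref{thm:converse} are proved in Sections 6 and 7.

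\section{Preliminaries}

We use $d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$.

\subsection{Relative full mass classes}

For a $\theta$-psh function $u$, let $\theta_u^n$ be its non-pluripolar Monge--Amp\`ere measure \cite{BEGZ10}. The \emph{mass} of $u$ is $\int_X\theta_u^n$. These measures do not charge pluripolar sets, which we ignore without comment. We abbreviate $\theta_p^n(\{p=u\})$ to $\theta_p^n(p=u)$.

We write $P(f)=P_\theta(f)$ for the usc regularized supremum of the $\theta$-psh functions below $f$, and $P(u_1,\dots,u_k):=P(\min_iu_i)$. Let $P[u]$ be the regularized supremum of the $\theta$-psh functions $v\le0$ with $v-u$ bounded above. A potential $\phi$ is \emph{model} if $\phi=P[\phi]$. The class $\E(X,\theta,\phi)$ consists of the $\theta$-psh functions $u$ that have the same mass as $\phi$ and for which $u-\phi$ is bounded above. If $u$ has positive mass, then $P[u]$ is model and $u\in\E(X,\theta,P[u])$.

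We use the following known facts. The survey \cite{DDL23} is a general reference.

\begin{itemize}
\item[(P1)] The total mass of $\theta_{u_1}\wedge\dots\wedge\theta_{u_n}$ does not decrease when the $u_j$ are replaced by less singular potentials \cite{WN19,DDL18b}. The class $\E$ is convex and stable under $P(\cdot,\cdot)$, and $u\le\phi+\sup_Xu$ for $u\in\E$.

\item[(P2)] Non-pluripolar products are local in the plurifine topology. If $u\le v$ are $\theta$-psh, then $\one_{\{u=v\}}\theta_u^n\le\one_{\{u=v\}}\theta_v^n$ \cite[Lemma 4.5]{DDL21}.

\item[(P3)] If $f$ is quasi-continuous and $P(f)\not\equiv-\infty$, then $\theta^n_{P(f)}$ is concentrated on $\{P(f)=f\}$ \cite[Theorem 2.7]{DDL23}.

\item[(P4)] Suppose $u_k\to u$ in capacity (for instance monotonically) and the masses converge. If $\chi_k\to\chi$ in capacity and these functions are quasi-continuous and uniformly bounded, then $\int_X\chi_k\theta_{u_k}^n\to\int_X\chi\,\theta_u^n$. The same holds for mixed products \cite[Theorem 2.6]{DDL23}.

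\item[(P5)] For $u,v\in\E$ one has $\theta_v^n(u<v)\le\theta_u^n(u<v)$. If $\theta_u^n(u<v)=0$, then $u\ge v$. These are the comparison and domination principles \cite{DDL18b}.

\item[(P6)] For $\theta$-psh functions $p,q$ of positive mass with $p-q$ bounded, set
$$E(p,q):=\frac1{n+1}\sum_{j=0}^n\int_X(p-q)\,\theta_p^j\wedge\theta_q^{n-j}.$$
If $r-p$ is also bounded, then $E(p,q)+E(q,r)=E(p,r)$. Moreover
$$\int_X(p-q)\theta_p^n\le E(p,q)\le\int_X(p-q)\theta_q^n.$$
\end{itemize}

For potentials of model singularity type, (P6) is in \cite[Chapter 5]{DDL23}. The general case follows by replacing $p,q,r$ by their maxima with $P[p]-k$ and using (P4). We also use that every $\omega$-psh function is a decreasing limit of elements of $\HH_\omega$ (Demailly's theorem, see \cite{BK07}).

\subsection{Contact masses of envelopes}

Call a tuple $(u_1,\dots,u_k)$ of $\theta$-psh functions \emph{admissible} if $P(u_1,\dots,u_k)$ has positive mass. By (P1), tuples in $\E$ are admissible. For an admissible tuple and $a\in\R^k$, put
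\begin{equation}\label{eq:G}
p_a:=P(u_1+a_1,\dots,u_k+a_k),\qquad G(a):=E(p_a,p_0),\qquad m_i(a):=\theta^n_{p_a}(p_a=u_i+a_i).
\end{equation}
Since $|p_a-p_0|\le\max_i|a_i|$, the function $G$ is well defined. The $m_i$ do not change when the same constant is added to all the $a_j$. Let $e_1,\dots,e_k$ be the standard basis of $\R^k$.

\begin{lemma}\label{lem:derivative}
The function $m_i$ is nonincreasing in $a_i$, and for $\tau>0$,
$$G(a+\tau e_i)-G(a)=\int_0^\tau m_i(a+re_i)\,dr.$$
\end{lemma}

\begin{proof}
Let $b=a+\tau e_i$. Then $0\le p_b-p_a\le\tau$. On $\{p_b=u_i+b_i\}$ this difference equals $\tau$. On $\{p_a=u_j+a_j\}$, for $j\ne i$, it vanishes. So (P6) and (P3) give
$$\tau\,m_i(b)\le\int_X(p_b-p_a)\theta^n_{p_b}\le G(b)-G(a)\le\int_X(p_b-p_a)\theta_{p_a}^n\le\tau\,m_i(a).$$
This proves monotonicity. The formula follows by subdividing $[0,\tau]$.
\end{proof}

\begin{lemma}\label{lem:contact}
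If $q\le p\le u$ are $\theta$-psh, then
$$0\le\theta_p^n(p=u)-\theta_q^n(q=u)\le\int_X\theta_p^n-\theta_q^n(q=p).$$
\end{lemma}

\begin{proof}
Let $\lambda=\one_{\{q=p\}}\theta_q^n$. Then $\theta_q^n(q=u)=\lambda(p=u)$. By (P2), $\theta_p^n-\lambda$ is a positive measure, and its total mass is the right hand side.
\end{proof}

The next lemma allows mass to be lost in the limit. This is what lets us treat arbitrary singularities.

\begin{lemma}\label{lem:decreasing}
Let $p_k\le u$ be $\theta$-psh functions decreasing to $p\not\equiv-\infty$. Then $\theta_{p_k}^n(p_k=u)$ decreases to $\theta_p^n(p=u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:contact} the sequence decreases and is bounded below by $\theta_p^n(p=u)$. The functions $q_k=\max(p_k,u-1)$ decrease to $q=\max(p,u-1)$, and by (P1) they all have the same mass as $u$. For $0<\varepsilon<1$, let $\chi_k=\max(0,1+(q_k-u)/\varepsilon)$, and define $\chi$ from $q$ in the same way. By plurifine locality and (P4),
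$$\theta^n_{p_k}(p_k=u)\le\int_X\chi_k\theta^n_{q_k}\longrightarrow\int_X\chi\,\theta_q^n\le\theta_p^n(p>u-\varepsilon).$$
Now let $\varepsilon\to0$.
\end{proof}

\subsection{Third order variation of the energy}

Below, $\cyc$ is the sum over the three cyclic permutations of the indices $1,2,3$.

\begin{lemma}\label{lem:ibp}
Let $n\ge2$ and let $\Omega$ be a K\"ahler form on $X$. Let $h_1,h_2,h_3$ be smooth real functions with $h_1+h_2+h_3=1$, and put $A_i=dd^ch_i$. Then
$$\int_X\Big(h_1A_2\wedge A_3+\cyc h_2h_3A_1^2\Big)\wedge\Omega^{n-2}=2\int_Xi\partial h_2\wedge\bar\partial h_2\wedge i\partial h_3\wedge\bar\partial h_3\wedge\Omega^{n-2}\ge0.$$
\end{lemma}

\begin{proof}
Let $\xi_1=h_2A_3-h_3A_2$, and define $\xi_2,\xi_3$ cyclically. Then
$$\xi_2\wedge\xi_3=h_1h_3A_1\wedge A_2+h_1h_2A_1\wedge A_3-h_1^2A_2\wedge A_3-h_2h_3A_1^2.$$
Using first $\sum h_i=1$ and then $\sum A_i=0$, we get
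\begin{equation}\label{eq:algebra}
\begin{aligned}
\cyc\big(h_1A_2\wedge A_3+\xi_2\wedge\xi_3\big)&=\cyc\big(2h_1(h_2+h_3)A_2\wedge A_3-h_2h_3A_1^2\big)\\
&=\cyc h_2h_3\big(2A_1\wedge(A_2+A_3)-A_1^2\big)=-3\cyc h_2h_3A_1^2.
\end{aligned}
\end{equation}

Next, $d(h_2d^ch_3-h_3d^ch_2)=\xi_1+\sigma$, where
$$\sigma=i(\bar\partial h_2\wedge\bar\partial h_3-\partial h_2\wedge\partial h_3).$$
Since $\sum dh_i=0$, the form $\sigma$ is unchanged by cyclic permutations. So all three forms $\xi_i+\sigma$ are exact. Also $\xi_i\wedge\sigma\wedge\Omega^{n-2}=0$ for reasons of bidegree. Stokes' theorem therefore gives
$$\int_X\xi_i\wedge\xi_j\wedge\Omega^{n-2}=-\int_X\sigma^2\wedge\Omega^{n-2},\qquad\sigma^2=2\,i\partial h_2\wedge\bar\partial h_2\wedge i\partial h_3\wedge\bar\partial h_3.$$
By Stokes' theorem again, $\int_Xh_1A_2\wedge A_3\wedge\Omega^{n-2}$ is symmetric in the three indices. It remains to integrate \eqref{eq:algebra} against $\Omega^{n-2}$ and divide by $3$.
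\end{proof}

Fix $u_1,u_2,u_3\in\HH_\omega$ and $\beta>0$. By the Aubin--Yau theorem \cite{Au78,Ya78}, for each $a\in\R^3$ there is a unique $\varphi=\varphi_{\beta,a}\in\HH_\omega$ with
\begin{equation}\label{eq:soft}
\omega_\varphi^n=\sum_{j=1}^3e^{\beta(\varphi-u_j-a_j)}\,\omega^n.
\end{equation}
By the implicit function theorem it depends smoothly on $a$. Equations of this type come from \cite{Bm19}, and were applied to rooftop envelopes in \cite{DDL18a}. Write $\partial_i=\partial/\partial a_i$.

\begin{proposition}\label{prop:third}
The function $G_\beta(a):=E(\varphi_{\beta,a},0)$ satisfies $\partial_1\partial_2\partial_3G_\beta\ge0$.
\end{proposition}

\begin{proof}
Put $\Omega=\omega_\varphi$ and $\Delta h=n\,dd^ch\wedge\Omega^{n-1}/\Omega^n$. Define
$$h_i=\partial_i\varphi,\qquad h_{23}=\partial_2\partial_3\varphi,\qquad A_i=dd^ch_i,\qquad f_i=e^{\beta(\varphi-u_i-a_i)}\omega^n/\Omega^n.$$
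Then $f_i>0$ and $\sum f_i=1$. Adding a constant to all the $a_j$ adds the same constant to $\varphi$, so $\sum h_i=1$. Differentiating \eqref{eq:soft} gives
\begin{equation}\label{eq:first}
\Delta h_i=\beta(h_i-f_i).
\end{equation}
Evaluating at a minimum point of $h_i$ shows that $h_i>0$.

For real $(1,1)$-forms $A,B$ let $Q(A,B)=n(n-1)A\wedge B\wedge\Omega^{n-2}/\Omega^n$, with $Q=0$ if $n=1$. Diagonalizing $A_i$ with respect to $\Omega$ gives
\begin{equation}\label{eq:Q}
Q(A_i,A_i)=(\Delta h_i)^2-|A_i|^2_\Omega.
\end{equation}
The second derivatives of the summands in \eqref{eq:soft} are
\begin{equation}\label{eq:summand}
\partial_2\partial_3(f_j\Omega^n)=\big(\beta h_{23}+\beta^2(h_2-\delta_{2j})(h_3-\delta_{3j})\big)f_j\Omega^n.
\end{equation}
Their sum is $\partial_2\partial_3\Omega^n=(\Delta h_{23}+Q(A_2,A_3))\Omega^n$. Hence
\begin{equation}\label{eq:second}
(\beta-\Delta)h_{23}=Q(A_2,A_3)+\beta^2(f_2h_3+f_3h_2-h_2h_3).
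\end{equation}

By \eqref{eq:first}, $\partial_1G_\beta=\int_Xh_1\Omega^n=\int_Xf_1\Omega^n$. Apply \eqref{eq:summand} with $j=1$, write $\beta f_1=(\beta-\Delta)h_1$, integrate by parts and use \eqref{eq:second}:
\begin{align*}
\partial_1\partial_2\partial_3G_\beta&=\int_X\big(h_1(\beta-\Delta)h_{23}+\beta^2f_1h_2h_3\big)\Omega^n\\
&=\int_Xh_1Q(A_2,A_3)\,\Omega^n+\beta^2\int_X\Big(\cyc f_1h_2h_3-h_1h_2h_3\Big)\Omega^n.
\end{align*}
Since $\sum h_i=\sum f_i=1$, we have
$$\cyc f_1h_2h_3-h_1h_2h_3=\cyc h_2h_3\big((h_1-f_1)^2+f_1(1-f_1)\big).$$
By \eqref{eq:first} and \eqref{eq:Q}, $\beta^2(h_1-f_1)^2=Q(A_1,A_1)+|A_1|^2_\Omega$. Therefore
\begin{align*}
\partial_1\partial_2\partial_3G_\beta={}&\int_X\Big(h_1Q(A_2,A_3)+\cyc h_2h_3\,Q(A_1,A_1)\Big)\Omega^n\\
&+\cyc\int_Xh_2h_3\big(|A_1|^2_\Omega+\beta^2f_1(1-f_1)\big)\Omega^n.
\end{align*}
The first integral vanishes if $n=1$, and is nonnegative by Lemma \ref{lem:ibp} if $n\ge2$. The remaining integrands are nonnegative.
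\end{proof}

\section{The measures $\mu_{u,v}$}

We first check that \eqref{eq:mu} makes sense.

\begin{proposition}\label{prop:mu}
For $u,v\in\E$, formula \eqref{eq:mu} defines a positive measure of mass $V$, and
\begin{equation}\label{eq:sandwich}
\theta_v^n(v-u\ge s)\le\mu_{u,v}([s,\infty))\le\theta_u^n(v-u\ge s),\qquad s\in\R.
\end{equation}
The measure $\mu_{v,u}$ is the image of $\mu_{u,v}$ under $x\mapsto-x$. For constants $b,c$, the measure $\mu_{u+b,v+c}$ is the translate of $\mu_{u,v}$ by $c-b$.
\end{proposition}

\begin{proof}
Use the notation \eqref{eq:G} for the pair $(u,v)$. The right hand side of \eqref{eq:mu} is $F(s):=m_1(0,-s)=m_1(s,0)$. It is nonincreasing by Lemma \ref{lem:derivative} and left continuous by Lemma \ref{lem:decreasing}.

Let $p=P(u,v-s)$. By (P2), $F(s)\le\theta_u^n(u\le v-s)$. By (P3) and (P2),
$$V-F(s)=\theta_p^n(p=v-s<u)\le\theta_v^n(v-u<s).$$
This gives \eqref{eq:sandwich}, and shows that $F(+\infty)=0$ and $F(-\infty)=V$.

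Differentiating the identity $G(s,0)=G(0,-s)+sV$ with Lemma \ref{lem:derivative}, we obtain $F(s)=V-\mu_{v,u}([-s,\infty))$ for almost every $s$. This proves the claim about $\mu_{v,u}$. The last claim is immediate from \eqref{eq:mu}.
\end{proof}

In particular $\mu_{u,u+t}=V\delta_t$. If $u\le v$, then $\mu_{u,v}$ is concentrated on $[0,\infty)$, and integrating \eqref{eq:sandwich} against $d\psi(s)$ gives
\begin{equation}\label{eq:ordered}
d_\psi(u,v)\le\int_X\psi(v-u)\,\theta_u^n,\qquad\psi\in\Ws.
\end{equation}

\begin{remark}\label{rem:smooth}
Let $t\mapsto u_t$ be the weak geodesic joining $u,v\in\HH_\omega$. By \cite{Da17,DR16}, the function $p=P(u,v-s)$ equals $\inf_{t\in[0,1]}(u_t-st)$ and has bounded Laplacian, and $\omega_p^n=\omega_u^n$ on $\{p=u\}$. Convexity in $t$ gives $\{p=u\}=\{\dot u_0\ge s\}$. So \eqref{eq:mu} agrees with $(\dot u_0)_*\omega_u^n$. This use of contact sets goes back to the Pythagorean formula of \cite{Da17,Da15}.
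\end{remark}

The next estimate controls $u-v$ by $\mu_{u,v}$. As in \cite{Da24,Gu23} it uses a convex combination of potentials, but the coefficient now depends on $n$.

\begin{proposition}\label{prop:tail}
Let $u,v\in\E$, $\mu=\mu_{u,v}$ and $s>0$. Then
$$(\theta_u^n+\theta_v^n)(|u-v|>s)\le4\,\mu\big((2n+1)|x|\ge s\big)+\mu(|x|\ge s).$$
\end{proposition}

\begin{proof}
Put
$$r=\frac s{2n+1},\qquad q=P(u-r,v),\qquad p=P(u+r,v),\qquad g=\frac{nq+v}{n+1}.$$
Then $p,q,g\in\E$ and $g\le v$. Also $\theta_q^n\le(1+\frac1n)^n\theta_g^n\le3\theta_g^n$.

On $K=\{q=u-r\}\cap\{v-u>s\}$ we have $g>u+\frac{s-nr}{n+1}=u+r\ge p$. By (P5) and (P3),
$$\theta_q^n(K)\le3\theta_g^n(p<g)\le3\theta_p^n(p<g)\le3\theta_p^n(p<v)\le3\theta_p^n(p=u+r)=3\mu([r,\infty)).$$
By (P2), $\theta_u^n-\one_{\{q=u-r\}}\theta_q^n$ is a positive measure, and its mass is $\mu((-\infty,-r))$. Hence
$$\theta_u^n(v-u>s)\le\mu((-\infty,-r))+3\mu([r,\infty)).$$
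Adding the same estimate with $u$ and $v$ exchanged gives
$$\theta_u^n(v-u>s)+\theta_v^n(u-v>s)\le4\mu(|x|\ge r).$$
Finally, $\theta_v^n(v-u>s)+\theta_u^n(u-v>s)\le\mu(|x|\ge s)$ by Proposition \ref{prop:mu}.
\end{proof}

\section{Flat triangles and the triangle inequality}

Given $\tau_1,\tau_2,\tau_3>0$, let $D_i$ be the difference operator $D_iH(a)=H(a+\tau_ie_i)-H(a)$ on functions on $\R^3$.

\begin{proposition}\label{prop:T}
For every admissible triple $(u_1,u_2,u_3)$, the function $G$ of \eqref{eq:G} satisfies
\begin{equation}\label{eq:T}
D_1D_2D_3G(a)\ge0\qquad\text{for all }a\in\R^3\text{ and }\tau_1,\tau_2,\tau_3>0.
\end{equation}
\end{proposition}

\begin{proof}
Property \eqref{eq:T} is symmetric in $u_1,u_2,u_3$. By Lemma \ref{lem:derivative},
\begin{equation}\label{eq:Tm}
D_1D_2D_3G(a)=\int_0^{\tau_1}D_2D_3m_1(a+re_1)\,dr.
\end{equation}

\emph{Step 1: $\theta=\omega$ and $u_i\in\HH_\omega$.} We recall why $\varphi=\varphi_{\beta,a}$ converges uniformly to $p_a$ as $\beta\to\infty$ (cf.\ \cite{Bm19}). Let $f=\min_i(u_i+a_i)$. At a maximum point of $\varphi-u_i$ we have
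$$e^{\beta(\varphi-u_i-a_i)}\omega^n\le\omega_\varphi^n\le\omega_{u_i}^n\le C\omega^n.$$
So $\varphi\le f+\beta^{-1}\log C$, and hence $\varphi\le p_a+\beta^{-1}\log C$.

Given $\varepsilon>0$, Demailly's theorem and Dini's lemma provide $\rho\in\HH_\omega$ with $p_a\le\rho\le f+\varepsilon$. At a minimum point of $\varphi-\rho$ we have
$$c\,\omega^n\le\omega_\rho^n\le\omega_\varphi^n\le3e^{\beta(\varphi-\rho+\varepsilon)}\omega^n,$$
with $c>0$ independent of $\beta$. So $\varphi\ge p_a-\varepsilon+\beta^{-1}\log(c/3)$, and the convergence follows.

By (P6), $G_\beta(a)\to G(a)+E(p_0,0)$. Thus Proposition \ref{prop:third} gives \eqref{eq:T}.

\emph{Step 2: decreasing limits, for any big $\theta$.} Let $(u_1,u_2,u_3)$ be admissible. Suppose $u_3^k\searrow u_3$ and that each $(u_1,u_2,u_3^k)$ satisfies \eqref{eq:T}. The corresponding envelopes decrease to $p_a$ and lie below $u_1+a_1$. By Lemma \ref{lem:decreasing}, the corresponding functions $m_1$ converge pointwise, and they are uniformly bounded. By \eqref{eq:Tm}, the limit triple satisfies \eqref{eq:T}.

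By symmetry, the same holds for a decreasing limit in any one entry, so we may pass to the limit in the three entries one after another. Together with Step 1 and Demailly's theorem, this proves \eqref{eq:T} for bounded potentials on any compact K\"ahler manifold with $\theta$ a K\"ahler form. Applied to $\max(u_i,P(0)-k)$, it also reduces the general case to potentials with minimal singularities.

\emph{Step 3: minimal singularities.} We use Fujita approximation, as is done for the $L^p$ metrics in \cite{Gu25}. Let $\varepsilon>0$. By \cite[Theorem 1.4]{Bo02}, after pulling back by a modification with K\"ahler total space we can write
$$\theta+dd^c\chi=\eta+[Z],\qquad\int_X\eta^n\ge\operatorname{vol}\{\theta\}-\varepsilon,$$
where $\chi$ is $\theta$-psh, $\eta$ is a K\"ahler form and $Z$ is an effective $\R$-divisor. The pull-back preserves envelopes, non-pluripolar measures and minimal singularities, so it does not change $m_1$.

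Let $v_i=P_\eta(u_i-\chi)$, the largest $\eta$-psh function with $v_i+\chi\le u_i$. It is bounded, because $\chi\le u_i+C$. Let $\tilde p_a$ and $\tilde m_1$ be the objects \eqref{eq:G} for the triple $(v_1,v_2,v_3)$ and the form $\eta$. For an $\eta$-psh function $v$, the condition $v+\chi\le p_a$ means that $v\le v_i+a_i$ for all $i$. Thus $\tilde p_a=P_\eta(p_a-\chi)$.

The function $q_a=\tilde p_a+\chi$ is $\theta$-psh and $q_a\le p_a$. By (P3), the measure $\theta_{q_a}^n=\eta^n_{\tilde p_a}$ is concentrated on $\{q_a=p_a\}$. Lemma \ref{lem:contact} therefore gives
$$0\le m_1(a)-\theta^n_{q_a}(q_a=u_1+a_1)\le\varepsilon.$$

We claim that the subtracted term is $\tilde m_1(a)$. Since $q_a\le v_1+\chi+a_1\le u_1+a_1$, we have
$$\{q_a=u_1+a_1\}=\{\tilde p_a=v_1+a_1\}\cap\{v_1+\chi=u_1\}.$$
On the first set on the right, $\eta^n_{\tilde p_a}\le\eta_{v_1}^n$ by (P2). By (P3), $\eta^n_{v_1}$ is concentrated on the second set. This proves the claim.

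So $|m_1-\tilde m_1|\le\varepsilon$. By Step 2 the triple $(v_1,v_2,v_3)$ satisfies \eqref{eq:T}, and \eqref{eq:Tm} gives $D_1D_2D_3G\ge-4\varepsilon\tau_1$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the notation \eqref{eq:G} for $(u_1,u_2,u_3)=(u,v,w)$. By (P2), $m_i(a)\le\theta^n_{u_i}(u_j-u_i\ge a_i-a_j)$ for $j\neq i$. Hence
\begin{equation}\label{eq:lim0}
m_i(a)\to0\qquad\text{if }a_i-a_j\to+\infty\text{ for some }j.
\end{equation}
Next let $\{i,j,l\}=\{1,2,3\}$ and $p=P(u_i+a_i,u_j+a_j)$. By (P3), $V-\theta_{p_a}^n(p_a=p)\le m_l(a)$. Lemma \ref{lem:contact} and \eqref{eq:lim0} then give
\begin{equation}\label{eq:lim1}
m_i(a)\to\mu_{u_i,u_j}([a_i-a_j,\infty))\qquad\text{as }a_l\to+\infty.
\end{equation}

Let $M(s,t)=m_1(0,-s,-t)$, so that $m_1(a)=M(a_1-a_2,a_1-a_3)$. By Lemma \ref{lem:decreasing}, $M(s_k,t_k)\to M(s,t)$ whenever $s_k\nearrow s$ and $t_k\nearrow t$. In particular $m_1$ is left continuous in $a_1$. Proposition \ref{prop:T} and \eqref{eq:Tm} give
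$$\frac1{\tau_1}\int_0^{\tau_1}D_2D_3m_1(a-re_1)\,dr\ge0.$$
Letting $\tau_1\to0$, we obtain $D_2D_3m_1\ge0$ everywhere. In other words,
$$M(s,t)-M(s',t)-M(s,t')+M(s',t')\ge0\qquad(s<s',\ t<t').$$
By \eqref{eq:lim0}, $M\to0$ as $s\to\infty$ or $t\to\infty$. So there is a positive measure $\pi$ on $\R^2$ with $\pi([s,\infty)\times[t,\infty))=M(s,t)$. By \eqref{eq:lim1}, $x_*\pi=\mu_{u,v}$ and $y_*\pi=\mu_{u,w}$.

It remains to identify $(y-x)_*\pi$. Put
$$\widehat G(a)=\int_{\R^2}\big(\min(a_1,x+a_2,y+a_3)-\min(0,x,y)\big)\,d\pi.$$
The left derivative of $\widehat G$ in $a_1$ is $M(a_1-a_2,a_1-a_3)=m_1(a)$. By Lemma \ref{lem:derivative}, $G-\widehat G$ does not depend on $a_1$. As $a_1\to-\infty$, we have $D_2G\to0$ by Lemma \ref{lem:derivative} and \eqref{eq:lim0}, and $D_2\widehat G\to0$ by dominated convergence. Hence $D_2G=D_2\widehat G$ everywhere.

Now take $a_3=0$ and let $a_1\to+\infty$. By Lemma \ref{lem:derivative} and \eqref{eq:lim1},
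\begin{align*}
\int_{a_2}^{a_2+\tau_2}\mu_{v,w}([r,\infty))\,dr&=\int_{\R^2}\big(\min(x+a_2+\tau_2,y)-\min(x+a_2,y)\big)d\pi\\
&=\int_{a_2}^{a_2+\tau_2}\pi(y-x\ge r)\,dr.
\end{align*}
Since $a_2$ and $\tau_2$ are arbitrary, $(y-x)_*\pi=\mu_{v,w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}(i) and (ii)]
Both conditions are necessary, because $\phi+t\in\E_\psi$ and $d_\psi(\phi+s,\phi+t)=V\psi(t-s)$. If $\psi$ is subadditive, Theorem \ref{thm:main} gives
$$d_\psi(u,w)=\int\psi(y)\,d\pi\le\int\big(\psi(x)+\psi(y-x)\big)\,d\pi=d_\psi(u,v)+d_\psi(v,w).$$

Suppose that $\psi(s-t)$ is a metric, so that $\psi$ is also even and vanishes exactly at $0$. By Proposition \ref{prop:mu}, $d_\psi$ is symmetric and $d_\psi(u,u)=0$. It is finite on $\E_\psi$ by the triangle inequality. If $d_\psi(u,v)=0$, then $\mu_{u,v}=V\delta_0$. Proposition \ref{prop:tail} shows that $u=v$ almost everywhere for $\theta_u^n+\theta_v^n$, and the domination principle gives $u=v$.
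\end{proof}

\section{Completeness}

Let $d_*$ be the metric on $\E$ given by the weight $\min(|t|,1)$. We treat it first, by the rooftop scheme of \cite{Da17,Da15}. No energy bound is available here, so we use contact masses to prevent loss of mass.

\begin{proposition}\label{prop:complete}
The metric space $(\E,d_*)$ is complete.
\end{proposition}

\begin{proof}
Let $(u_k)$ be a Cauchy sequence. Passing to a subsequence, we may assume that $\mu_{u_k,u_{k+1}}(|x|\ge2^{-k})\le2^{-k}$. Replace $u_k$ by $u_k-2^{1-k}$, which affects neither the Cauchy property nor the limit. By Proposition \ref{prop:mu} we then have
$$\mu_{u_{k+1},u_k}([0,\infty))\le2^{-k}.$$

Let $p_{k,l}=P(u_k,\dots,u_l)\in\E$. For $k\le j<l$ we have $p_{k,l}\le P(u_j,u_{j+1})\le u_{j+1}$. So Lemma \ref{lem:contact} gives $\theta^n_{p_{k,l}}(p_{k,l}=u_{j+1})\le2^{-j}$. By (P3),
\begin{equation}\label{eq:nomassloss}
\theta^n_{p_{k,l}}(p_{k,l}=p_{k,m})\ge V-2^{1-m},\qquad k\le m\le l.
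\end{equation}
The sets $\{p_{k,l}=p_{k,m}\}$ decrease with $l$. By (P2) their $\theta^n_{p_{k,m}}$-measure is at least $V-2^{1-m}$, which is positive for large $m$. Hence $v_k:=\lim_lp_{k,l}$ is not identically $-\infty$. Lemma \ref{lem:decreasing} and \eqref{eq:nomassloss} give
$$\theta^n_{v_k}(v_k=p_{k,m})\ge V-2^{1-m}.$$
Letting $m\to\infty$ shows that $v_k\in\E$. Taking $m=k$ and using \eqref{eq:ordered} shows that $d_*(v_k,u_k)\le2^{1-k}$.

So $(v_k)$ is an increasing Cauchy sequence. By Proposition \ref{prop:tail}, there is $k$ such that
$$\theta^n_{v_k}(v_l-v_k>2n+1)\le5\,d_*(v_k,v_l)\le V/2\qquad\text{for all }l\ge k.$$
Thus $\lim_lv_l<\infty$ on a non-pluripolar set, and so $\sup_Xv_l$ is bounded \cite{GZ05}. By (P1), $v:=(\lim_lv_l)^*$ belongs to $\E$. By \eqref{eq:ordered} and (P4),
$$d_*(v_l,v)\le\int_X\min(v-v_l,1)\,\theta^n_{v_l}\longrightarrow0.$$
Hence $d_*(u_k,v)\to0$.
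\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}(iii)]
Suppose that $\psi(s-t)$ is a complete metric on $\R$. The intervals $[-k,k]$ are compact for this metric, so by Baire's theorem one of them contains a ball. Thus $\{\psi<\delta\}$ is bounded for some $\delta>0$, and therefore $\inf_{|t|\ge\varepsilon}\psi(t)>0$ for every $\varepsilon>0$. Consequently a $d_\psi$-Cauchy sequence $(u_k)$ in $\E_\psi$ is $d_*$-Cauchy. Let $u\in\E$ be its $d_*$-limit.

For $C>0$, the weight $\psi_C=\min(\psi,C)$ is subadditive, bounded and continuous. So $d_{\psi_C}(u_l,u)\to0$, and the triangle inequality gives
$$d_{\psi_C}(u_k,u)\le\liminf_ld_\psi(u_k,u_l).$$
Letting $C\to\infty$ and then $k\to\infty$, we get $u\in\E_\psi$ and $d_\psi(u_k,u)\to0$.

Conversely, suppose that $\E_\psi$ is complete and that $(t_k)$ is Cauchy for $\psi(s-t)$. Then $\phi+t_k$ converges to some $u\in\E_\psi$, which means that $\int\psi(x-t_k)\,d\mu_{\phi,u}(x)\to0$. Along a subsequence, $\psi(x-t_k)\to0$ for $\mu_{\phi,u}$-almost every $x$. So $(t_k)$ converges.
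\end{proof}

\section{Comparison of $d_\psi$ with $I_\psi$}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Let $\mu=\mu_{u,v}$. For $s>0$, Proposition \ref{prop:mu} gives
$$\mu(|x|\ge s)\le\theta_u^n(v-u\ge s)+\theta_v^n(u-v\ge s).$$
Integrating against the atomless measure $d\psi(s)$ on $(0,\infty)$, we get $d_\psi\le I_\psi$. Integrating Proposition \ref{prop:tail} in the same way and using subadditivity,
$$I_\psi(u,v)\le4\int_\R\psi\big((2n+1)x\big)\,d\mu+d_\psi(u,v)\le(8n+5)\,d_\psi(u,v).$$

For the lower bound on the constant, take $\psi(t)=|t|$ and $X=\mathbb P^n$ with $\theta=dd^c\log|z|^2$ and $\phi=0$. For $b\in\R^{n+1}$ let
$$w_b=\max_j(\log|z_j|^2+b_j)-\log|z|^2.$$
Diagonal automorphisms and permutations of the coordinates show that $E(w_{b+e_j},w_b)$ depends on neither $b$ nor $j$. Since $E(w_b+1,w_b)=V$, its value is $V/(n+1)$. Let $u=w_0$ and $v=w_{e_1}$, so that $u\le v\le u+1$. By Lemma \ref{lem:derivative},
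$$d_\psi(u,v)=\int_0^1\mu_{u,v}([s,\infty))\,ds=E(v,u)=\frac V{n+1}.$$
The measure $\theta_u^n$ is supported on the torus where all the $|z_j|$ are equal, and there $v-u=1$. Hence $I_\psi(u,v)\ge V=(n+1)d_\psi(u,v)$.

We return to a general $\psi\in\Ws$. By subadditivity, finiteness of $d_\psi(\phi,u)$ and of $\int_X\psi(u-\phi)\theta_u^n$ is unaffected by adding a constant to $u$. So we may assume $u\le\phi$. Then \eqref{eq:ordered} and the estimate just proved show that the two quantities are finite together.

Finally, let $u\in\E_\psi$, and let $u_k\in\E$ decrease to $u$. By \eqref{eq:ordered} and dominated convergence,
$$d_\psi(u,u_k)\le\int_X\psi(u_k-u)\,\theta_u^n\longrightarrow0.$$
In particular $\HH_\omega$ is dense in $\E_\psi$ when $\theta=\omega$ and $\phi=0$. Since $\psi(s-t)$ is a complete metric on $\R$, Theorem \ref{thm:metric} shows that $\E_\psi$ is the completion.
\end{proof}

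Together with Remark \ref{rem:smooth}, the last paragraph shows that $d_\psi$ extends the metric of \cite{Da24}. Theorems \ref{thm:metric} and \ref{thm:compare} also improve the constant in the quasi-triangle inequality of \cite{Gu23}:

\begin{corollary}
For $\psi\in\Ws$ and $u,v,w\in\E$,
$$I_\psi(u,w)\le(8n+5)\big(I_\psi(u,v)+I_\psi(v,w)\big).$$
\end{corollary}

\section{Optimality of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If the triples converge weakly, the measures $\pi$ given by Theorem \ref{thm:main} form a tight family. Any limit point has the required push-forwards.

For the converse, by weak density we may assume that $\pi=\sum_jV_j\delta_{(x_j,y_j)}$ is a finite sum with $V_j>0$. Choose open intervals $J_j$ with disjoint closures in $(-2,-1)$. Choose $r_1,r_2\in C_c^\infty((-2,-1))$ with $(r_1,r_2)=(x_j,y_j)$ on $J_j$, and let $r_0=0$. Fix $0<\varepsilon<1$ and put
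$$\chi_i(t)=-\sqrt{-t}+\varepsilon^{-1}r_i(t/L),\qquad t\le-1,\quad i=0,1,2.$$
On $[-2L,-L]$, the first two derivatives of $-\sqrt{-t}$ are positive and of order $L^{-1/2}$ and $L^{-3/2}$. Those of the second term are $O(L^{-1})$ and $O(L^{-2})$. So for large $L$, each $\chi_i$ is convex and $0\le\chi_i'\le1$.

Regularizing an unbounded $\omega$-psh function, we find $\varphi\in\HH_\omega$ with $\max\varphi=-1$ and $\min\varphi\le-2L$. The functions $\chi_i(\varphi)$ are smooth and $\omega$-psh. The open sets $U_j=\{\varphi/L\in J_j\}$ are disjoint, and nonempty since $X$ is connected. By Yau's theorem \cite{Ya78}, there is $\rho\in\HH_\omega$ with $\omega_\rho^n(U_j)\ge(1-\varepsilon)V_j$ for all $j$. Set
$$u_i=(1-\varepsilon)\rho+\varepsilon\chi_i(\varphi)\in\HH_\omega,\qquad i=0,1,2.$$
Then $\omega_{u_i}^n(U_j)\ge(1-\varepsilon)^{n+1}V_j$, and $(u_1-u_0,u_2-u_0)=(x_j,y_j)$ on $U_j$. So the push-forward of each $\omega_{u_i}^n$ under $(u_1-u_0,u_2-u_0)$ has mass $V$ and dominates $(1-\varepsilon)^{n+1}\pi$.

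By \eqref{eq:sandwich}, the distribution functions of $\mu_{u_0,u_1}$, $\mu_{u_0,u_2}$ and $\mu_{u_1,u_2}$ differ from those of $x_*\pi$, $y_*\pi$ and $(y-x)_*\pi$ by at most $(n+1)\varepsilon V$. Let $\varepsilon\to0$.
\end{proof}

\begin{remark}[Four potentials]
On $\mathbb P^1$, let $u_A=\log(\langle Az,z\rangle/|z|^2)$, where $A$ is a positive Hermitian matrix of determinant $1$. These matrices form hyperbolic $3$-space. Diagonalizing $A$ and $B$ simultaneously shows that $\mu_{u_A,u_B}$ is uniform on $[-\lambda,\lambda]$, with $\lambda$ proportional to the hyperbolic distance from $A$ to $B$.

Take $A_0$ and three points $A_1,A_2,A_3$ at distance $R$ from it, in directions making angles $2\pi/3$. Their mutual distances exceed $\sqrt3R$. Suppose a measure on $\R^4$ had push-forward $\mu_{u_{A_i},u_{A_j}}$ under $x_j-x_i$ for all $i,j$. Then the four points would embed isometrically, up to scale, in $L^2$ of that measure. This contradicts the Hilbert space inequality
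$$\sum_{1\le i<j\le3}\|x_i-x_j\|^2\le3\sum_{i=1}^3\|x_i-x_0\|^2.$$
So Theorem \ref{thm:main} does not extend to four potentials.
\end{remark}

\begin{remark}[Matrices]
For positive Hermitian matrices $H,H'$, the counterpart of $\mu_{u,v}$ is the counting measure of the logarithms of the eigenvalues of $H^{-1}H'$ \cite{Be09}. Let $S,T$ be noncommuting orthogonal projections of rank one in $\mathbb C^2$, and consider the triangle $I$, $e^S$, $e^{S/2}e^Te^{S/2}$. Two of its sides have logarithmic spectrum $\{0,1\}$. The third has $\{\lambda,2-\lambda\}$ with $1<\lambda<2$. A sum of two $\{0,1\}$-valued functions cannot take the value $\lambda$, so the matrix analogue of Theorem \ref{thm:main} is false.
\end{remark}

{\footnotesize
\begin{thebibliography}{DDL18b}
\setlength{\itemsep}{1pt}

\bibitem[Au78]{Au78} T. Aubin, \'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes, Bull. Sci. Math. 102 (1978).

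\bibitem[Be09]{Be09} B. Berndtsson, Probability measures related to geodesics in the space of K\"ahler metrics, arXiv:0907.1806.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Monge--Amp\`ere equations in big cohomology classes, Acta Math. 205 (2010).

\bibitem[BK07]{BK07} Z. B\l ocki, S. Ko\l odziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[Bm19]{Bm19} R. Berman, From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit, Math. Z. 291 (2019).

\bibitem[Bo02]{Bo02} S. Boucksom, On the volume of a line bundle, Internat. J. Math. 13 (2002).

\bibitem[Ch00]{Ch00} X.X. Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000).

\bibitem[Da15]{Da15} T. Darvas, The Mabuchi geometry of finite energy classes, Adv. Math. 285 (2015).

\bibitem[Da17]{Da17} T. Darvas, The Mabuchi completion of the space of K\"ahler potentials, Amer. J. Math. 139 (2017).

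\bibitem[Da24]{Da24} T. Darvas, The Mabuchi geometry of low energy classes, Math. Ann. 389 (2024); arXiv:2109.11581.

\bibitem[DDL18a]{DDL18a} T. Darvas, E. Di Nezza, C.H. Lu, On the singularity type of full mass currents in big cohomology classes, Compos. Math. 154 (2018).

\bibitem[DDL18b]{DDL18b} T. Darvas, E. Di Nezza, C.H. Lu, Monotonicity of non-pluripolar products and complex Monge--Amp\`ere equations with prescribed singularity, Anal. PDE 11 (2018).

\bibitem[DDL18c]{DDL18c} T. Darvas, E. Di Nezza, C.H. Lu, $L^1$ metric geometry of big cohomology classes, Ann. Inst. Fourier 68 (2018).

\bibitem[DDL21]{DDL21} T. Darvas, E. Di Nezza, C.H. Lu, The metric geometry of singularity types, J. Reine Angew. Math. 771 (2021).

\bibitem[DDL23]{DDL23} T. Darvas, E. Di Nezza, C.H. Lu, Relative pluripotential theory on compact K\"ahler manifolds, arXiv:2303.11584.

\bibitem[DLR20]{DLR20} T. Darvas, C.H. Lu, Y.A. Rubinstein, Quantization in geometric pluripotential theory, Comm. Pure Appl. Math. 73 (2020).

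\bibitem[DNL20]{DNL20} E. Di Nezza, C.H. Lu, $L^p$ metric geometry of big and nef cohomology classes, Acta Math. Vietnam. 45 (2020).

\bibitem[DR16]{DR16} T. Darvas, Y.A. Rubinstein, Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation, and rooftop obstacle problems, J. Math. Soc. Japan 68 (2016).

\bibitem[GT22]{GT22} V. Guedj, A. Trusiani, Quasi-monotone convergence of plurisubharmonic functions, arXiv:2211.13738.

\bibitem[Gu23]{Gu23} P. Gupta, A complete metric topology on relative low energy spaces, Math. Z. 303 (2023); arXiv:2206.03999.

\bibitem[Gu25]{Gu25} P. Gupta, Complete geodesic metrics in big classes, Trans. Amer. Math. Soc. 378 (2025).

\bibitem[GZ05]{GZ05} V. Guedj, A. Zeriahi, Intrinsic capacities on compact K\"ahler manifolds, J. Geom. Anal. 15 (2005).

\bibitem[GZ07]{GZ07} V. Guedj, A. Zeriahi, The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions, J. Funct. Anal. 250 (2007).

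\bibitem[Le22]{Le22} L. Lempert, To the geometry of spaces of plurisubharmonic functions on a K\"ahler manifold, arXiv:2201.12445.

\bibitem[Tr22]{Tr22} A. Trusiani, $L^1$ metric geometry of potentials with prescribed singularities on compact K\"ahler manifolds, J. Geom. Anal. 32 (2022).

\bibitem[WN19]{WN19} D. Witt Nystr\"om, Monotonicity of non-pluripolar Monge--Amp\`ere masses, Indiana Univ. Math. J. 68 (2019).

\bibitem[Xi23]{Xi23} M. Xia, Mabuchi geometry of big cohomology classes, J. Reine Angew. Math. 798 (2023).

\bibitem[Ya78]{Ya78} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}
}

\end{document}
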